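# Limits to Anomalous Scaling in the Nikolaevskiy Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Nikolaevskiy equation at distance $\varepsilon^2$ from onset, on domains of length $L/\varepsilon$, have given time-averaged amplitudes $\varepsilon^{3/2}$ for the pattern mode and $\varepsilon^{7/4}$ for the long-wave mode. For the latter, the Matthews–Cox theory predicts $\varepsilon^2$. We prove that the two measured laws cannot both persist as $\varepsilon\to0$ at fixed $L$: for every solution of the full equation, the ratio of the long-wave amplitude to the pattern amplitude is at most $C\varepsilon^{1/3}$ in time average. If the mean energy density is $O(\varepsilon^3)$, the long-wave amplitude is $O(\varepsilon^2)$, and it has exactly this order under nondegeneracy conditions. The exponent $7/4$ is nevertheless attained. We construct steady states with exponents $(\alpha,\,5/4+\alpha/2)$ for every $\alpha\in[1,3/2]$.

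## I. Introduction

Amplitude equations predict how the size of a pattern depends on the distance from onset. Their derivation concerns a bounded interval of slow time, whereas the measured size of a chaotic pattern is an average over a very long one. Rare large excursions can make the two differ. We bound this effect in a model for which a discrepancy has been reported.

The Nikolaevskiy equation [1],
$$
u_t+uu_x=-\partial_x^2\big[\varepsilon^2-(1+\partial_x^2)^2\big]u ,\tag{1}
$$
describes short-wave pattern formation with Galilean symmetry. Its linear growth rate is $\sigma(k)=k^2[\varepsilon^2-(1-k^2)^2]$. Its rolls have amplitude $O(\varepsilon)$ and are unstable in large domains [2,3]. One observes instead chaotic solutions $u\approx U_1e^{ix}+\text{c.c.}+U_0$ with slowly varying $U_1$ and $U_0$. Matthews and Cox (MC) [3] found the consistent scaling $U_1=\varepsilon^{3/2}A$, $U_0=\varepsilon^2f$, $X=\varepsilon x$, $T=\varepsilon^2t$, and derived
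$$
A_T=A+4A_{XX}-ifA,\qquad f_T=f_{XX}-(|A|^2)_X .\tag{2}
$$

Wittenberg and Poon [4] tested this scaling on periodic domains of length $\ell=L/\varepsilon$ with $L$ fixed. Let $a_1$ and $a_0$ be the spatial root-mean-square (rms) values of $|U_1|$ and $U_0$, and let $\langle\cdot\rangle$ denote a time average. For $10^{-5}\le\varepsilon^2\le0.04$ they found
$$
\langle a_1\rangle\sim\varepsilon^{\alpha'},\quad \alpha'=1.49\pm0.01;\qquad
\langle a_0\rangle\sim\varepsilon^{\beta'},\quad \beta'=1.75\pm0.03 .\tag{3}
$$
They also noted a possible finite-size effect at their smallest $\varepsilon$.

To our knowledge it has remained open whether (3) is asymptotic. Simulations of (2) show fronts and a strong dependence on $L$ [5,6]. Rigorous work on (1) includes bounds on the absorbing ball [7], computer-assisted results on rolls [8], and an approximation theorem for (2) due to Zimmermann (see the account in [8]). These results do not determine long-time averages of $U_0$.

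The difficulty is that (2) has unbounded solutions, and (1) has solutions as large as $|A|\sim\varepsilon^{-1/2}$. The obvious estimate from (2) bounds $f$ by the recent values of $|A|^2$. It leaves room for rare bursts that keep $\alpha'=3/2$ while lowering $\beta'$. We reduce the power $2$ to $4/3$, working directly with (1), and obtain the following at each fixed $L$.

1. Every solution satisfies $\langle a_0\rangle\le C\varepsilon^{1/3}\langle a_1\rangle$. Asymptotic exponents therefore obey $\beta'\ge\alpha'+1/3$. This excludes (3), including its error bars.
2. MC scaling of $u$, in mean square or in distribution, forces $U_0=O(\varepsilon^2)$ in mean or in distribution, respectively. The bound in mean has a matching lower bound.
3. There are steady states with $\beta'=5/4+\alpha'/2$ for every $\alpha'\in[1,3/2]$. In particular $\beta'=7/4$ occurs, with $\alpha'=1$.

The first two statements are the main results. The scaling at the endpoint $\alpha'=1$ of the third was derived formally by Cox and Matthews [9], as explained in Sec. V.

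## II. Solution properties and modal decomposition

Fix $L\ge1$ and put $\ell=L/\varepsilon$. A *solution* is a smooth, real, mean-zero, $\ell$-periodic solution of (1) for $t\ge0$, not identically zero. In Secs. II–IV, $\varepsilon$ is small in terms of $L$. The constants $c$, $C$ and those implied by $\lesssim$ depend only on $L$.

For $g=\sum_k\hat g_ke^{ikx}$ write
$$
(g_1,g_2)=\operatorname{Re}\int_0^\ell g_1\bar g_2\,dx,\qquad \|g\|^2=(g,g),\qquad |g|_W=\sum_k|\hat g_k|,
$$
and let $\|\cdot\|_p$ be the $L^p$ norm. If the spectrum of $g$ lies in a fixed bounded set, then $\|g\|_\infty\le|g|_W\lesssim\|g\|$.

We use the Fourier filters of [4]. Let $P_0,P_1,P_2$ project onto the bands $I_0=(-\frac12,\frac12)$, $I_1=[\frac12,\frac32)$, $I_2=[\frac32,\frac52)$. Set
$$
v=P_0u=U_0,\qquad w=P_1u=U_1e^{ix},\qquad h=u-v-w-\bar w .
$$
The rms values of $u,v,w$ are $a=\ell^{-1/2}\|u\|$, $a_0=\ell^{-1/2}\|v\|$ and $a_1=\ell^{-1/2}\|w\|$. Time averages are defined by $\langle g\rangle=\limsup_{t\to\infty}t^{-1}\int_0^tg$.

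Let $D=-i\partial_x$ and $J=D-1$, so that $|Jw|=|\partial_xU_1|$. With $\xi=k-1$,
$$
\sigma\le-\tfrac12k^2\ \text{ on }I_0,\qquad \sigma\le3\varepsilon^2-\tfrac12\xi^2\ \text{ on }I_1,\qquad \sigma\le-\tfrac14k^6\ \text{ for }|k|\ge\tfrac32 .\tag{4}
$$
Also $\sigma\le2\varepsilon^2$ everywhere. The nonlinearity conserves $\|u\|$, and Poincaré's inequality gives $\varepsilon\|v\|\lesssim\|v_x\|$. Hence, with a prime denoting the time derivative,
$$
a'\le2\varepsilon^2a,\qquad (\|u\|^2)'\le-c\mathcal D_0+C\varepsilon^2\|w\|^2,\tag{5}
$$
where $\mathcal D_0=\|v_x\|^2+\|Jw\|^2+\|h\|^2+\varepsilon^2\|u\|^2$.

Call a wavenumber *remote* if its distance from $\{0,\pm1\}$ is at least $\frac14$. Let $u^\sharp$ be the remote part of $u$. Then
$$\|u^\sharp\|\lesssim\|v_x\|+\|J^jw\|+\|h\|,\qquad j=1,2.$$

**Lemma 1.** *Put $S_0=v^2/2+|w|^2$, $S_1=vw$ and $S_2=w^2/2$. Then*
$$
\|P_m(u^2/2-S_m)\|\lesssim\min\{|u|_W,\|u\|\}\,\|u^\sharp\|,\qquad m=0,1,2.\tag{6}
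$$
*If $g=P_1g$, then*
$$
|(g,\,u^2/2-vw-h\bar w)|\lesssim|g|_W\|u^\sharp\|^2+\|Jg\|\,|u|_W\|u^\sharp\| .\tag{7}
$$

*Proof.* Consider a term $\hat u_{k_1}\hat u_{k_2}$ of $u^2/2$ with $k=k_1+k_2\in I_m$. If neither $k_1$ nor $k_2$ is remote, their nearest integers add up to $m$, so the term belongs to $S_m$. The remaining terms are dominated by the convolution $|\hat u|*|\widehat{u^\sharp}|$. Young's inequality gives (6) with $|u|_W$. The Cauchy–Schwarz inequality bounds each of the $O(\ell)$ coefficients in the band by $\|u\|\|u^\sharp\|/\ell$, which gives (6) with $\|u\|$.

Now let $m=1$, and suppose that neither $k$ nor $k_1$ is remote. Then $k_2$ lies in $I_1$, $I_0$ or $I_2$ according as $k_1$ is near $0$, $1$ or $-1$. So the term belongs to $vw+h\bar w$. Every term left in (7) therefore has at least two of $k,k_1,k_2$ remote. Apply Young's inequality, noting that the remote part of $g$ has norm at most $4\|Jg\|$. ∎

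For a constant $\lambda\in(0,1]$, to be fixed later, define the recent maximum of the amplitude:
$$
Y(t)=\max_{0\le s\le t}e^{-\lambda\varepsilon^2(t-s)}a(s),\qquad y=\ell Y^2 .\tag{8}
$$
The next lemma is an absorbing-ball estimate of the kind studied in [7]. We prove the form needed here by adding a cubic normal-form correction to the energy, in the spirit of [10].

**Lemma 2.** *There is a constant $C_0$, independent of $\lambda$, such that every solution satisfies $y\le C_0\varepsilon$ and $\|h\|+|h|_W\lesssim y$ for all large $t$.*

*Proof.* Put $\mathcal N=\|u\|^2$, $g=P_2u$ and $Q=(g,iw^2)$. Then $|Q|\lesssim\mathcal N^{3/2}$, and
$$
Q'=(\sigma(D)g,iw^2)-(DP_2u^2/2,\,w^2)+2(g,iww_t).
$$
The first term is $O(\mathcal D_0^{1/2}\|w\|_4^2)$.

For the second, note that $\|(1-P_2)w^2\|\le4\|wJw\|\lesssim(\mathcal N\mathcal D_0)^{1/2}$. By (6), this term is at most
$$
-\tfrac34\|w\|_4^4+C\mathcal N\mathcal D_0+C(\mathcal N\mathcal D_0)^{1/2}\|w\|_4^2 .
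$$
For the third, (6) gives $\|w_t\|\lesssim\mathcal D_0^{1/2}+\mathcal N^{1/2}(\|w\|_\infty+\mathcal D_0^{1/2})$. We also have $\|w\|_\infty\lesssim\mathcal N^{1/2}$ and
$$
\|w\|_\infty^2\le\|w\|^2/\ell+2\|w\|\|Jw\|\lesssim(\mathcal N\mathcal D_0)^{1/2}.
$$
So the third term is $O((1+\mathcal N)\mathcal D_0)$. Altogether,
$$
Q'\le-\tfrac12\|w\|_4^4+C(1+\mathcal N)\mathcal D_0 .
$$

Let $V=\mathcal N^2+\Gamma\varepsilon Q$. Use (5), $\|w\|_4^4\ge\varepsilon\|w\|^4/L$ and $\varepsilon^2\mathcal N\le\mathcal D_0$. For a large constant $\Gamma$, Young's inequality gives
$$
V'\le-c\,\mathcal N\mathcal D_0+C\Gamma\varepsilon(1+\mathcal N)\mathcal D_0 .
$$
Thus there is $C_*$ such that $\mathcal N\ge C_*\varepsilon$ implies $V'\le-\frac c2\varepsilon^2\mathcal N^2$ and $|V-\mathcal N^2|\le\mathcal N^2/2$. If instead $\mathcal N<C_*\varepsilon$, then $V<2(C_*\varepsilon)^2$. It follows that $\limsup\mathcal N\le2C_*\varepsilon$, and we take $C_0=3C_*$.

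For $|k|\ge\frac32$ we have $|(u^2)^\wedge_k|\le\|u\|^2/\ell$. Also $\|u(s)\|^2\le e^{t-s}y(t)$ for $s\le t$. Duhamel's formula and (4) give
$$
|\hat u_k(t)|\le e^{-2t}|\hat u_k(0)|+\frac{4y(t)}{\ell|k|^5}.
$$
Sum over $k$. The initial terms are eventually negligible because $y(t)\ge e^{-t}\|u(0)\|^2$. ∎

## III. A modulation energy

The coupling terms in (2) leave $\int(f^2/2+\operatorname{Im}\bar AA_X)\,dX$ unchanged. For (1) the corresponding quantity is the energy minus the wave action. Its conservation expresses the classical invariance of wave action in a slowly varying flow [11]. This quantity is indefinite, so we complete it with three positive terms. For $0<\mu\le1$ define
$$
E=\|v\|^2+2\big((1-D^{-1})w,w\big)+\mu\|u\|^2+6\mu^{-1}\|Jw\|^2+5\mu^{-2}\|w\|_4^4 .\tag{9}
$$
On $I_1$ the quadratic part has the Fourier weight $\mu+\xi/k+3\xi^2/\mu$. This lies between $\mu/2+\xi^2/\mu$ and $3\mu/2+5\xi^2/\mu$. Hence
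$$
E\asymp\|v\|^2+\mu\|u\|^2+\mu^{-1}\|Jw\|^2+\mu^{-2}\|w\|_4^4 .\tag{10}
$$

**Proposition 3.** *There are constants $\eta,c_1,C_1>0$ with the following property. At any time when*
$$
\|u\|^2\le C_0\varepsilon,\qquad \varepsilon\le\eta\mu,\qquad |u|_W\le\eta\mu,\qquad \varepsilon\|u\|^2\le\eta\mu^3,\tag{11}
$$
*the time derivative of $E$ at fixed $\mu$ satisfies*
$$
E'\le-c_1\varepsilon^2E+C_1\varepsilon^2\mu\|u\|^2 .\tag{12}
$$

*Proof.* Implied constants below do not depend on $\eta\le1$ or on $\mu$. Put $G=|w|^2w$ and
$$
\mathcal D=\|v_x\|^2+\mu\|h\|^2+\mu\|Jw\|^2+\mu^{-1}\|J^2w\|^2+\mu^{-2}\|wJw\|^2+\varepsilon^2\mu\|u\|^2 .
$$

*Step 1: preliminary bounds.* We have $J(vw)=(Dv)w+vJw$ and $|JG|\le3|w|^2|Jw|$. Therefore
$$
\|u^\sharp\|\lesssim\mu^{-1/2}\mathcal D^{1/2},\qquad \|J(vw)\|\lesssim\eta\mu^{1/2}\mathcal D^{1/2},\qquad \|JG\|\lesssim\eta\mu^2\mathcal D^{1/2}.\tag{13}
$$
Integrating $\partial_x|w|^3$ from a minimum of $|w|$ gives
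$$\|w\|_\infty^3\le(\|w\|^2/\ell)^{3/2}+3\|w\|\|wJw\|.$$
By (11), $\varepsilon^3\|w\|^4\le\eta\mu^2\mathcal D$ and $\|w\|^4\lesssim\eta\mu^3$. It follows that
$$
\varepsilon^2\|w\|_\infty^2\|w\|^2\lesssim\varepsilon^3\|w\|^4+(\varepsilon^3\|w\|^4)^{2/3}\|wJw\|^{2/3}\lesssim\eta^{2/3}\mu^2\mathcal D,\tag{14}
$$
$$
\|w\|_\infty^3\|w\|\lesssim\|w\|^2\big[(\varepsilon^3\|w\|^4)^{1/2}+\|wJw\|\big]\lesssim\eta^{1/2}\mu^{5/2}\mathcal D^{1/2}.\tag{15}
$$
Poincaré's inequality, (10) and (14) show that $\varepsilon^2E\lesssim\mathcal D$.

*Step 2: the quadratic part of $E$.* By (4), the linear terms of (1) contribute at most
$$
-\|v_x\|^2-\mu\|h\|^2-\mu\|Jw\|^2-\mu^{-1}\|J^2w\|^2+C\varepsilon^2\mu\|u\|^2+C\eta^2\mathcal D .\tag{16}
$$
The last term bounds $C\varepsilon^2\mu^{-1}\|Jw\|^2$.

Since $\partial_x(1-D^{-1})=iJ$, the nonlinearity contributes
$$
2(v_x,u^2/2)+4(iJw,u^2/2)+12\mu^{-1}(iDJ^2w,u^2/2).
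$$
Replace $u^2/2$ by $S_0$ in the first term and by $S_1$ in the other two. By (6) the error is at most
$$
C|u|_W\|u^\sharp\|\big(\|v_x\|+\|Jw\|+\mu^{-1}\|J^2w\|\big)\lesssim\eta\mathcal D .
$$
The first two terms now cancel exactly:
$$
2(v_x,S_0)+4(iJw,vw)=2\int v_x|w|^2+2\int v\,(|w|^2)_x=0 .
$$
For the third, write $D=1+J$ and use $(iJw,vJw)=0$ to get
$$
(iDJ^2w,vw)=(iJw,(Dv)w)+(iJ^2w,J(vw)).
$$
By (13), the whole nonlinear contribution is at most
$$
12\mu^{-1}\|v_x\|\|wJw\|+C\eta\mathcal D\le\tfrac12\|v_x\|^2+72\mu^{-2}\|wJw\|^2+C\eta\mathcal D .\tag{17}
$$

*Step 3: the quartic part of $E$.* With $g=\partial_xP_1G$,
$$
\tfrac14(\|w\|_4^4)'=(G,\sigma(D)w)+(g,u^2/2).
$$
Write $\sigma=\varepsilon^2k^2-4\xi^2+\xi^3p(\xi)$, where $p$ is a polynomial. Direct calculation gives
$$(JG,Jw)=\|wJw\|^2+\tfrac12\|(|w|^2)_x\|^2.$$
Hence, by (13) and (14),
$$
\begin{aligned}
(G,\sigma(D)w)&\le-4\|wJw\|^2+C\|JG\|\|J^2w\|+C\varepsilon^2\|w\|_\infty^2\|w\|^2\\
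&\le-4\|wJw\|^2+C\eta^{2/3}\mu^2\mathcal D .
\end{aligned}
$$

Next, $|g|_W\lesssim\eta^3\mu^3$ and $\|Jg\|\lesssim\|JG\|$. Thus (7) and (13) give
$$
(g,u^2/2)=(g,vw)+(g,h\bar w)+O(\eta^2\mu^2\mathcal D).
$$
The spectrum of $G$ is bounded, and $|\xi|\ge\frac12$ outside $I_1$. Removing $P_1$ from $(g,vw)$ therefore costs at most $C\|JG\|\|J(vw)\|\lesssim\eta^2\mu^2\mathcal D$. Integration by parts gives $(G_x,vw)=-\frac34\int v_x|w|^4$. Finally, by (15),
$$
|(G_x,vw)|+|(g,h\bar w)|\lesssim\|w\|_\infty^3\|w\|\,(\|v_x\|+\|h\|)\lesssim\eta^{1/2}\mu^2\mathcal D .
$$
We conclude that
$$
(5\mu^{-2}\|w\|_4^4)'\le-80\mu^{-2}\|wJw\|^2+C\eta^{1/2}\mathcal D .\tag{18}
$$

*Step 4.* Adding (16), (17) and (18) gives
$$
E'\le-\tfrac12\mathcal D+C\eta^{1/2}\mathcal D+C\varepsilon^2\mu\|u\|^2 .
$$
Choose $\eta$ so that $C\eta^{1/2}\le\frac14$, and use $\varepsilon^2E\lesssim\mathcal D$. ∎

## IV. Bounds on the scaling exponents

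We now let $\mu$ follow the recent amplitude of the solution.

**Theorem 1.** *For each $L\ge1$ there are $\lambda,C,\varepsilon_0>0$ such that, for $\varepsilon<\varepsilon_0$, every solution of (1) satisfies*
$$
a_0(t)\le C\big(\varepsilon^{1/2}Y(t)+Y(t)^{4/3}\big),\qquad Y(t)\le C\varepsilon\tag{19}
$$
*for all sufficiently large $t$.*

*Proof.* The bound on $Y$ is Lemma 2. Let $t_1$ be a time after which the conclusions of that lemma hold. For $t_2>t_1$ and a large constant $\Lambda\ge1/\eta$, put
$$
\mu(t)=\Lambda\max\big\{\varepsilon,\ (\varepsilon y(t))^{1/3},\ \varepsilon^{1/2}e^{-\lambda\varepsilon^2(t-t_2)_+}\big\},\qquad t\ge t_1 .
$$
Then $\mu\le1$ for small $\varepsilon$. All conditions in (11) hold, except possibly the one on $|u|_W$.

The functions $y$ and $\mu$ are locally Lipschitz. By (5) and (8), almost everywhere,
$$
-2\lambda\varepsilon^2\le y'/y\le4\varepsilon^2,\qquad -\lambda\varepsilon^2\le\mu'/\mu\le2\varepsilon^2 .
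$$
From (9) and (10), $-CE\le\mu\,\partial_\mu E\le\mu\|u\|^2$. So whenever $|u|_W\le\eta\mu$, the ratio $R=E/(\mu y)$ obeys
$$
R'\le(-c_1+C\lambda)\varepsilon^2R+(C_1+2)\varepsilon^2 .
$$
Fix $\lambda$ with $C\lambda\le c_1/2$, and set $R_*=2(C_1+2)/c_1$. Then
$$
R'\le-\tfrac12c_1\varepsilon^2(R-R_*).\tag{20}
$$
Neither $\lambda$ nor $R_*$ depends on $\Lambda$.

On $[t_1,t_2]$ we have $\mu=\Lambda\varepsilon^{1/2}$, while $|u|_W\lesssim\|u\|+|h|_W\lesssim\varepsilon^{1/2}$. Thus (20) holds there if $\Lambda$ is large. Choose $t_2$ so large that $R(t_2)\le2R_*$.

For later times, note that $\mu\ge\varepsilon$ implies $\sum_k(\mu+\xi^2/\mu)^{-1}\lesssim\ell$. By the Cauchy–Schwarz inequality,
$$|w|_W^2\lesssim\mu\|w\|^2+\mu^{-1}\|Jw\|^2\lesssim E.$$
Also $|v|_W^2\lesssim\|v\|^2\lesssim E$. As long as $R\le3R_*$, we therefore have
$$
|u|_W\lesssim E^{1/2}+\varepsilon\lesssim(\mu\varepsilon)^{1/2}+\varepsilon\lesssim\Lambda^{-1/2}\mu .
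$$
For large $\Lambda$ this is at most $\eta\mu$, so (20) continues to hold. By continuity, $R\le2R_*$ for all $t\ge t_2$.

The third entry in the definition of $\mu$ is eventually smaller than the first. From then on $\mu\lesssim\varepsilon+Y^{2/3}$, and
$$a_0^2\lesssim E/\ell\lesssim\mu Y^2\lesssim\varepsilon Y^2+Y^{8/3}.\qquad∎$$

We turn to the statistics measured in [4]. For a set of times, let $\operatorname{dens}$ denote its upper density, that is, the average $\langle\cdot\rangle$ of its indicator.

**Theorem 2.** *For each $L\ge1$ there are $C,\varepsilon_0>0$ such that the following hold for $\varepsilon<\varepsilon_0$ and every solution of (1).*

*(i) The averaged amplitudes satisfy*
$$
\langle a_0\rangle\le C\varepsilon^{1/3}\langle a_1\rangle .\tag{21}
$$

*(ii) For every $H\ge1$,*
$$
\operatorname{dens}\{a_0>CH^{4/3}\varepsilon^2\}\le C\operatorname{dens}\{a>H\varepsilon^{3/2}\}.
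$$

*(iii) If $\langle a^2\rangle\le m_2\varepsilon^3$, then $\langle a_0\rangle\le C'\varepsilon^2$. Suppose in addition that $\langle a\rangle\ge m_1\varepsilon^{3/2}$, and that $|\sigma(k)|\ge m_3\varepsilon^2$ for all nonzero $k\in(2\pi/\ell)\mathbb Z$. Then $\langle a_0\rangle\ge c'\varepsilon^2$ for $\varepsilon<\varepsilon'$. The positive constants $c',C',\varepsilon'$ depend only on $L$ and the positive numbers $m_j$.*

The condition on $\sigma$ excludes nearly marginal rolls, which can be arbitrarily small and have $U_0=0$.

*Proof.* (i) By (5), $a(s)\le e^2a(r)$ for $s-\varepsilon^{-2}\le r\le s$. Average the $p$th power of this inequality over $r$ and insert it in (8). For $1\le p\le2$ this gives
$$
Y(t)^p\le o(1)+C\varepsilon^2\int_0^te^{-p\lambda\varepsilon^2(t-r)}a(r)^p\,dr\qquad(t\to\infty).
$$
Consequently
$$
\langle Y^p\rangle\lesssim\langle a^p\rangle .\tag{22}
$$
For large $t$, (19) gives $a_0\lesssim\varepsilon^{1/3}Y$, and Lemma 2 gives $\ell^{-1/2}\|h\|\lesssim\varepsilon^{1/2}Y$. Hence
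$$
\langle a_0\rangle\lesssim\varepsilon^{1/3}\langle a\rangle,\qquad \langle a\rangle\le\sqrt2\,\langle a_1\rangle+C\varepsilon^{1/3}\langle a\rangle .
$$
For small $\varepsilon$ the second inequality gives $\langle a\rangle\le2\langle a_1\rangle$, and (21) follows.

(ii) By (19), it suffices to bound the density of times with $Y(t)>e^2H\varepsilon^{3/2}$. For such a time, let $s$ attain the maximum in (8). By (5), $a>H\varepsilon^{3/2}$ throughout $[s-\Delta,s]$, where $\Delta=\varepsilon^{-2}+\lambda(t-s)/2$. Since $a$ is bounded, so is $t-s$, and thus $s-\Delta\ge0$ for large $t$.

The set $\{a>H\varepsilon^{3/2}\}$ therefore fills at least a fraction $\lambda/3$ of $[s-\Delta,t]$. Apply the weak-type Hardy–Littlewood maximal inequality to the indicator of this set, restricted to $[0,t_*]$, and let $t_*\to\infty$.

(iii) By (19) and (22), $\langle a_0\rangle\lesssim\varepsilon^{1/2}\langle a\rangle+\langle a^{4/3}\rangle$. Hölder's inequality gives the upper bound.

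For the lower bound, write $a^2=a_+^2+a_-^2$, where $a_+^2=\sum_{\sigma(k)>0}|\hat u_k|^2$. Let $\mathcal T$ be the nonlinear transfer into the unstable modes. Then
$$
(a_+^2)'\ge2m_3\varepsilon^2a_+^2+\mathcal T,\qquad (a_-^2)'\le-2m_3\varepsilon^2a_-^2-\mathcal T .
$$
There are $O(L)$ unstable modes. By the proof of Lemma 1, every product forcing one of them contains a mode of $v$ or of $u^\sharp$. Thus $|\mathcal T|\lesssim a^2(a_0+a_\sharp)$, where $a_\sharp=\ell^{-1/2}\|u^\sharp\|$.

Put $\tilde a=\varepsilon^{-3/2}a$ and $\Phi=(a_+^2-a_-^2)/(\varepsilon^3+a^2)$. Differentiation gives
$$
\Phi'\ge2m_3\varepsilon^2\frac{\tilde a^2}{(1+\tilde a^2)^2}-C(a_0+a_\sharp).\tag{23}
$$
Averaging (5) gives $\langle a_\sharp^2\rangle\lesssim\varepsilon^2\langle a^2\rangle$, so $\langle a_\sharp\rangle\lesssim m_2^{1/2}\varepsilon^{5/2}$.

For every $r>1$ there is $C_r$ such that
$$
\tilde a\le\frac{1+\tilde a^2}{r}+C_r\frac{\tilde a^2}{(1+\tilde a^2)^2}.
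$$
Take $r\ge2(1+m_2)/m_1$. Then the average of $\tilde a^2/(1+\tilde a^2)^2$ is at least $m_1/(2C_r)$. Since $|\Phi|\le1$, averaging (23) completes the proof. ∎

In particular, $\langle a_1\rangle=O(\varepsilon^{3/2})$ alone implies $\langle a_0\rangle=O(\varepsilon^{11/6})$. The measurements (3) give $\beta'-\alpha'\le0.30$, whereas (21) requires at least $1/3$.

## V. Steady states with anomalous scaling

Building on [2,3], Cox and Matthews [9, Sec. V B] showed formally that rolls of amplitude $\varepsilon$ undergo a steady bifurcation. The modulation has wavenumber of order $\varepsilon^{3/4}$ and a long-wave mode of order $\varepsilon^{7/4}$. We prove that such states exist in (1), uniformly over all amplitudes from the roll scale down to the MC scale. Constants in this section are absolute.

**Theorem 3.** *There is a constant $C$ with the following property. For every real $K\ge C$ and odd integer $N\ge CK^3$, there is $q\in[\frac14,\frac34]$ such that (1), with $\varepsilon=1/(NK-q)$, has a smooth odd steady solution of period $2\pi/(\varepsilon K)$ satisfying*
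$$
a_1\asymp\varepsilon^{3/2}K^2,\qquad a_0\asymp\varepsilon^2K .\tag{24}
$$

Given $L$, take $K\in(2\pi/L)\mathbb N$. The solution then fits the domain $\ell=L/\varepsilon$ exactly. For $0<\nu\le\frac14$, let $K\to\infty$ with $N\asymp K^{1/\nu-1}$, so that $K\asymp\varepsilon^{-\nu}$. For $\nu=0$, fix $K$ and let $N\to\infty$. Along the resulting sequence $\varepsilon\to0$,
$$
\alpha'=\tfrac32-2\nu,\qquad \beta'=2-\nu=\tfrac54+\tfrac12\alpha' .
$$

*Proof.* Let $s$ be a small absolute constant. Assume that $\delta=1/K$ and $\gamma=K^3/N$ are at most $s^2$. Implied constants will not depend on $s$ until it is fixed at the end.

We treat $q$ as an unknown and set $\varepsilon=1/(NK-q)$, $\kappa=\varepsilon K$ and $z=\kappa x$. Then $N\kappa=1+\varepsilon q$ and $\kappa\asymp\gamma\delta^3$. In this proof, primes and $\partial$ denote $z$-derivatives. Seek $u=v+w+\bar w+h$ with
$$
v=s\varepsilon^2K\phi(z),\qquad w=iMB(z)e^{iNz},\qquad B=1+is\delta\theta+s\delta^2\rho,\qquad M^2=b\varepsilon^3K^4 .
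$$
Here $\phi,\theta$ are odd and $\rho$ is even. All three are real trigonometric polynomials with harmonics $0<|n|<N/2$. The function $h$ is real and odd, with harmonics $|n|>3N/2$. Since $N$ is odd and $K$ is large, this decomposition agrees with that of Sec. II.

Write $|F|_j=\sum_n(1+|n|)^j|F_n|$; these are algebra norms. Put $M_*=N^{-3/2}K^{1/2}$. We work in the closed convex set $\mathcal K$ defined by
$$
|\phi|_1,\ |\theta|_2,\ |\rho|_2\le3,\qquad 1\le b\le3,\qquad |q-\tfrac12|\le s,\qquad |h|_0\le C_hM_*^2 .
$$
On $\mathcal K$ we have $M\asymp M_*\asymp\gamma^{1/2}\varepsilon$. Also $|u|_0\lesssim M_*$, with a constant independent of $C_h$ once $s$ is small.

With $\tau(k)=\sigma(k)/k$, the steady equation reads
$$
\tau(n\kappa)u_n=i(u^2/2)_n,\qquad n\ne0 .\tag{25}
$$
We consider its three bands in turn.

*High harmonics.* Here $|\tau(k)|\ge|k|^5/4$. Dividing (25) by $\tau$ defines a new $h$, which satisfies $|h|_0\le C_hM_*^2$ for a suitable $C_h$. This component of the map is compact.

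*Long waves.* The square $w^2$ has no harmonics in this band. So $P_0(u^2/2-|w|^2)$ comes only from $v^2$, $v(w+\bar w)$ and terms containing $h$. Its $|\cdot|_0$ norm is at most
$$
C(\kappa^4\delta^2+M\kappa^2\delta+M^3)\lesssim\delta\cdot M^2\delta^2 .
$$
Moreover,
$$
|B|^2=1+2s\delta^2\rho+s^2\delta^2(\theta^2+\delta^2\rho^2),\qquad M^2\delta^2=b\kappa^3\delta,
$$
and $-n\kappa/\tau(n\kappa)=1+O(\varepsilon^2+\kappa^2n^2)$. Thus (25) becomes
$$
\phi'=2b\rho+R_1,\qquad |R_1|_0\lesssim s .\tag{26}
$$

*Pattern band.* The difference $P_1(u^2/2-vw)$ comes from $v^2$, $|w|^2$, $w^2$ and terms containing $h$. Only the harmonics $|n|>N/2$ of $|B|^2$ and $B^2$ contribute, and these have $|\cdot|_0$ norm $O(\delta N^{-2})$. The difference therefore has norm at most
$$
C(\kappa^4\delta^2+M^2\kappa^2\delta+M^3)\lesssim s^2M\varepsilon^2 .
$$
Dividing (25) by $iM\varepsilon^2$ gives, for $|n|<N/2$,
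$$
\tau_nB_n=isK\phi_n+r_n,\qquad |r|_0\lesssim s^2 .\tag{27}
$$
Here $r$ includes the terms $-s^2\phi\theta+is^2\delta\phi\rho$, and
$$
\tau_n=k\big[1-(1+k)^2(q+nK)^2\big],\qquad k=1+\varepsilon(q+nK).
$$
For $n=0$, equation (27) is
$$
4q^2=1+R_0,\qquad |R_0|\lesssim s^2 .\tag{28}
$$
For $n\ne0$, since $2q=1+O(s)$,
$$
\frac1{\tau_n}=-\frac{\delta^2}{4n^2}\Big(1-\frac\delta n+e_n\Big),\qquad |e_n|\lesssim s\delta+\kappa|n| .
$$
Using $\kappa K\lesssim\delta^2$ and $|\phi|_1\le3$, we rewrite (27) as
$$
4i\theta''+4\delta\rho''=i\phi+\delta\,\partial^{-1}\phi+\delta R,\qquad |R|_0\lesssim s ,
$$
where $\partial^{-1}$ is the mean-zero antiderivative. The imaginary and real parts are
$$
4\theta''=\phi+R_2,\qquad 4\rho''=\partial^{-1}\phi+R_3,\qquad |R_2|_0+|R_3|_0\lesssim s .\tag{29}
$$

*Fixed point.* The remainders depend continuously on the point of $\mathcal K$. Since $u$ is real and odd, $R_0$ is real, $R_1$ and $R_3$ are real and even, and $R_2$ is real and odd.

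Freeze the remainders. Solve (26), (28) and (29) for new values of $(\phi,\theta,\rho,b,q)$, requiring the first harmonic of $\phi$ to be $\sin z$. Eliminating $\rho$ gives
$$
in\Big(1-\frac b{2n^4}\Big)\phi_n=R_{1,n}-\frac b{2n^2}R_{3,n}.
$$
The case $n=1$ determines $b=2+O(s)$. The cases $|n|\ge2$ then determine the other harmonics. In the respective norms,
$$
\phi=\sin z+O(s),\qquad \theta=-\tfrac14\sin z+O(s),\qquad \rho=\tfrac14\cos z+O(s),\qquad q=\tfrac12+O(s^2).
$$
For small $s$, now fixed, we have defined a continuous compact map of $\mathcal K$ into itself. Schauder's theorem gives a fixed point. It solves (25), and it is smooth by repeated use of $|\tau(k)|\ge|k|^5/4$ at large $k$. Finally, $a_1\asymp M$ and $a_0\asymp s\varepsilon^2K$, which is (24). ∎

## VI. Discussion

At fixed $L$, the scaling (3) must be a crossover: at least one of its two power laws ends as $\varepsilon$ decreases. If the mean energy density keeps its MC order, it is the law for $U_0$ that ends. Under the conditions of Theorem 2(iii), it is replaced by exactly $\varepsilon^2$. These conclusions concern all solutions of (1) and need no assumption of ergodicity or of validity of the amplitude equations.

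The MC bound on $U_0$ nevertheless fails on the global attractor, which contains the steady states of Theorem 3. Along a suitable sequence $\varepsilon\to0$, the largest value of $\langle a_0\rangle$ over all solutions lies between $c\varepsilon^{7/4}$ and $C\varepsilon^{4/3}$. We make no claim that these steady states are stable or that they influence the simulations of [4].

Several questions remain. We have not proved that chaotic solutions have $\alpha'=3/2$; the rolls show that this cannot hold for all solutions. If only the first moment of $a_1$ is known to have MC scaling, our results leave a gap between $11/6$ and $2$ for $\beta'$. We have not evaluated the constants, so we neither locate the crossover nor contradict the data of [4] in the range computed. Correlation times, and the limit $L\to\infty$ taken before $\varepsilon\to0$, are not treated here.
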